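# A short proof of the d.u.r. basis theorem, for all vinyl graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marino proved that the "d.u.r." decorations form a basis of the symmetric $\mathfrak{gl}_1$ state space of every elementary vinyl graph, and expected the same for all vinyl graphs. We give a short proof directly from the definition of the state space. It is one induction with one move: exchanging two consecutive rungs of a ladder. A further half page extends the theorem to all vinyl graphs. Everything holds over $\mathbb Z$.

## 1. The theorem

### Definitions

We use the state spaces of Robert and Wagner [RW1, RW2], in the form given in [M, §2].

Picture the annulus as a rectangle with its top and bottom glued. A *vinyl graph* $\Gamma$ is a finite trivalent graph in the annulus, circles allowed, whose edges run upward and carry positive integer labels. Each vertex is a *merge* or a *split*, and its incoming and outgoing labels have the same sum. The total label $k$ at any height is the *level*. The graph is *elementary* if all labels are $1$ or $2$.

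A *colouring* $c$ gives each edge of label $r$ an $r$-element subset of the variables $\{X_1,\dots,X_k\}$. The sets at any height must partition the variables. At each vertex, the largest set must be the union of the other two. For a split $v$, let $l(v)$ and $r(v)$ be its left and right outgoing edges, and put
$$Q(c)=\prod_{v\text{ split}}\ \prod_{s\in c(l(v))}\ \prod_{t\in c(r(v))}(s-t).$$

Fix an integral domain $K$. Let $D(\Gamma)$ be the $K$-algebra of functions on colourings generated by the *decorations* $c\mapsto g(c(e))$, where $e$ is an edge and $g$ is a symmetric polynomial. For $f\in D(\Gamma)$, the sum $\sum_c f(c)/Q(c)$ is a polynomial. (This is part of Robert and Wagner's construction; see also the final remark.) Write $\langle f\rangle_\Gamma$ for its constant term. The *state space* is
$$S(\Gamma)=D(\Gamma)\big/\{f:\langle fg\rangle_\Gamma=0\text{ for all }g\in D(\Gamma)\}.$$
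In [M] decorations are formal tensors rather than functions. The state space is the same, since a tensor that vanishes on every colouring lies in the radical.

Consider a split whose left and right outgoing labels are $p$ and $r$. Its *d.u.r. factors* are the Schur polynomials $s_\lambda$ on the right outgoing edge, where $\lambda$ has at most $r$ parts, each at most $p$. (The diagrams in [M] are the transposes of these.) The family $\mathrm{DUR}(\Gamma)$ consists of all products of one factor from each split. Call $\Gamma$ **good** if this family is a $K$-basis of $S(\Gamma)$. Its members are homogeneous, so it is then a graded basis.

> **Theorem.** Let $K$ be an integral domain in which $k!\neq0$, for example $\mathbb Z$ or $\mathbb Q$. Then every vinyl graph of level $k$ is good.

In particular, $\mathrm{DUR}(\Gamma)$ is a basis of $S_{\mathbb Z}(\Gamma)\otimes\mathbb F_p$ for every prime $p$. This is the sense in which the $\mathbb F_p$ case of [M] follows from the integral case. If one instead reduces the form modulo $p$ before dividing by its radical, the Theorem covers $p>k$. That restriction cannot be removed: for $k$ concentric circles of label $1$ we have $\langle1\rangle=k!$, and the whole form vanishes modulo any $p\le k$.

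### Previous work and what is new

Robert and Wagner computed the graded rank of $S(\Gamma)$ [RW1, Theorem 5.14]. Marino introduced the d.u.r. family and proved that elementary graphs are good [M, Theorem 1.1]. She left the general case as an expectation. Hers is the only proof I know of. It has four parts:

1. the rank, monoidality, digon, associativity and square theorems of [RW1], with explicit maps;
2. a separate induction, with a rewriting lemma, for a two-parameter family of graphs $\Gamma_{k,\ell}$ [M, §4];
3. proofs that goodness passes in both directions through a digon, a square, its mirror image and an associativity move [M, §§3, 5];
4. a reduction theorem for elementary graphs [BPRW, Proposition 2.25].

The proof below uses none of these results. Its base case is a union of circles, and it makes a single move in a single direction. The tools are partial fractions, division of polynomials, and the identity
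$$e_j(Y\cup x)=e_j(Y)+x\,e_{j-1}(Y) \tag{1}$$
for elementary symmetric polynomials. Sections 2–4 prove Marino's theorem. Section 5 proves the extension to all vinyl graphs, which appears to be new. Freeness and the rank formula for $S(\Gamma)$ are consequences rather than inputs.

Several ideas are borrowed. Ladders come from Cautis–Kamnitzer–Morrison [CKM]. Reducing an annular ladder to circles by commuting its rungs is the idea of Queffelec and Rose [QR, Lemma 5.2]. Lemma 1 is a version of the familiar categorified relation between $EF$ and $FE$ [L, RW1], proved here from scratch. Following the d.u.r. family through local moves is Marino's strategy. The new observation is that, for arbitrary labels, exchanging two rungs changes this family by the bidiagonal substitution (1).

## 2. Ladders

A *ladder* consists of concentric circles, the *uprights*, numbered from left to right, together with *rungs* at distinct heights. A rung starts at a split on one upright and ends at a merge on a neighbouring upright. Segments of uprights may have label $0$. Erasing such segments changes neither the colourings, nor $Q$, nor $D$, nor the d.u.r. family.

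A ladder is *thin* if all its rungs have label $1$. The uprights may have any labels. The d.u.r. factors of a thin ladder are as follows.

- A rightward rung with variable $x$, leaving label $p$ behind on its upright, has factors $1,x,\dots,x^p$.
- A leftward rung, leaving the set $Y$ behind on its upright, has factors $e_0(Y),\dots,e_{|Y|}(Y)$.

**Every elementary graph is a thin ladder.** Take $k$ uprights. Put each edge on upright $s+1$, where $s$ is the total label to its left; this number is constant along the edge. A split becomes a rightward rung taking labels $(2,0)$ to $(1,1)$. A merge becomes a leftward rung taking $(1,1)$ to $(2,0)$.

Marino's theorem therefore follows once we show that thin ladders are good.

## 3. Two lemmas

Consider three thin ladders that agree outside the following picture.

```
   A⁺       B⁺          A⁺       B⁺          A        B
   |<---y---|           |---x--->|           |        |
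   |        |           |        | Y         |        |
   |---x--->|           |<---y---|           |        |
   A        B           A        B           A        B

        Γ                    Γ'                   Γ₀
```

The letters name the sets or variables that a colouring puts on the edges. Let $a=|A|=|A^+|\ge1$ and $b=|B|=|B^+|\ge0$. If $b=0$, we regard $\Gamma'$ as having no colourings, zero state space and empty d.u.r. family.

Let $O$ be the tensor product of the rings of symmetric polynomials of all edges of $\Gamma$ other than the four sides of the square. Then $O$ maps onto $D(\Gamma_0)$. The ring $O[x]$ maps onto both $D(\Gamma)$ and $D(\Gamma')$: we have $y=x+e_1(B)-e_1(B^+)$, and (1) expresses the decorations on the two vertical sides. Put
$$\alpha=\prod_{t\in A}(t-x),\qquad \beta=\prod_{t\in B^+}(x-t),\qquad P_n=\{f\in O[x]:\deg_x f<n\}.$$
Since $\alpha=0$ in $D(\Gamma)$ and $\beta=0$ in $D(\Gamma')$, already $P_a$ maps onto $D(\Gamma)$ and $P_b$ maps onto $D(\Gamma')$.

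**Lemma 1.** *In the following formulas the $g_i$ range over $O$.*

*(i) If $a\ge b$, there is an isomorphism*
$$S(\Gamma)\to S(\Gamma')\oplus S(\Gamma_0)^{a-b},\qquad f+\beta\sum_{0\le i<a-b}g_ix^i\longmapsto(f,(g_i))\qquad(f\in P_b).$$

*(ii) If $a<b$, there is an isomorphism*
$$S(\Gamma')\to S(\Gamma)\oplus S(\Gamma_0)^{b-a},\qquad f+\alpha\sum_{0\le i<b-a}g_ix^i\longmapsto(f,(g_i))\qquad(f\in P_a).$$

*Proof.* Let $\operatorname{Res}$ denote the coefficient of $x^{-1}$ in an expansion in decreasing powers of $x$. We claim that
$$\langle f\rangle_{\Gamma'}-\langle f\rangle_{\Gamma}=\Big\langle \operatorname{Res}\frac{f}{\alpha\beta}\Big\rangle_{\Gamma_0}\qquad(f\in O[x]). \tag{2}$$
The residue lies in $O$, because $\alpha\beta$ has leading coefficient $\pm1$.

In both $\Gamma$ and $\Gamma'$, a colouring with $x\ne y$ exchanges some $x\in A$ with some $y\in B$. These colourings correspond bijectively. In both graphs the square contributes
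$$(y-x)\prod_{t\in A\setminus x}(t-x)\prod_{t\in B\setminus y}(y-t)$$
to $Q$, so their terms cancel on the left of (2).

A colouring with $x=y$ is a colouring of $\Gamma_0$ together with a choice of $x$. In $\Gamma$ we choose $x\in A$, and the square contributes $-\alpha'(x)\beta(x)$ to $Q$. In $\Gamma'$ we choose $x\in B$, and it contributes $\alpha(x)\beta'(x)$. Now (2) follows from the partial fraction identity
$$\sum_{t\in A\sqcup B}\frac{f(t)}{(\alpha\beta)'(t)}=\operatorname{Res}\frac f{\alpha\beta}.$$

The residue vanishes when $\deg_x f\le a+b-2$. Hence
$$\langle fg\rangle_\Gamma=\langle fg\rangle_{\Gamma'}\qquad(f\in P_a,\ g\in P_b). \tag{3}$$

Suppose $n=a-b\ge0$. Division by $\beta$ gives $P_a=P_b\oplus\beta P_n$. By (3), and since $\beta=0$ in $D(\Gamma')$, the two summands are orthogonal for the form of $\Gamma$. So we may divide each by its own radical.

On $P_b$ the form is that of $\Gamma'$, again by (3), and the quotient is $S(\Gamma')$. On $\beta P_n$, formula (2) gives
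$$\Big\langle \beta\sum_i g_ix^i\cdot\beta\sum_j h_jx^j\Big\rangle_\Gamma=\Big\langle\sum_{i,j}g_iH_{ij}h_j\Big\rangle_{\Gamma_0},\qquad H_{ij}=-\operatorname{Res}\frac{x^{i+j}\beta}{\alpha}.$$
Here $H_{ij}=0$ for $i+j<n-1$, and $H_{ij}=\pm1$ for $i+j=n-1$. Thus $H$ is invertible over $O$. The radical therefore consists of the tuples in which every $g_i$ is zero in $S(\Gamma_0)$. This proves (i).

For (ii), apply the same argument to $P_b=P_a\oplus\alpha P_{b-a}$, interchanging $(\Gamma,a,\alpha)$ with $(\Gamma',b,\beta)$. Only the sign of $H$ changes. ∎

The d.u.r. factors of the two rungs multiply to
$$
\begin{aligned}
u_{ij}&=x^ie_j(B^+) &&(0\le i<a,\ \ 0\le j\le b) &&\text{in }\Gamma,\\
v_{ij}&=x^ie_j(Y) &&(0\le i\le a,\ \ 0\le j<b) &&\text{in }\Gamma'.
\end{aligned}
$$
In $\Gamma'$ we have $B^+=Y\cup x$, so there (1) reads
$$u_{ij}=v_{ij}+v_{i+1,j-1},\qquad\text{where } v_{i,-1}=v_{i,b}=0. \tag{4}$$

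**Lemma 2.** *Let $v_{ij}$, with indices as above, be a basis of a free module, and define $u_{ij}$ by (4).*

*(i) If $a\ge b$, the $u_{ij}$ form a basis after omitting the $u_{ib}$ with $i<a-b$.*

*(ii) If $a<b$, the $u_{ij}$ form a basis after adjoining the $v_{0j}$ with $a\le j<b$.*

*Proof.* If $b=0$, the module is zero and every $u_{ij}$ is omitted. Otherwise fix $d$ with $0\le d<a+b$, and list the $v_{ij}$ with $i+j=d$ by increasing $i$. The $u_{ij}$ with $i+j=d$ are:

- the sums of two consecutive terms of the list;
- the first term alone, namely $u_{d-b,b}$, if $d\ge b$;
- the last term alone, namely $u_{d,0}$, if $d<a$.

The consecutive sums together with either end term form a basis of the span of the list. Both ends occur exactly when $b\le d<a$, and then we omit the first. Neither occurs exactly when $a\le d<b$, and then we adjoin the first, which is $v_{0d}$. ∎

## 4. Thin ladders are good

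To each gap between cyclically consecutive rungs, assign the number $\sum_i i\,a_i$, where $a_i$ is the label of upright $i$ in that gap. The *weight* of a thin ladder is the sum of these nonnegative numbers. We induct on the number of rungs, and then on the weight.

If $\Gamma$ has no rungs, then $Q=1$. Every decoration of positive degree is then zero in $S(\Gamma)$. Also $\langle1\rangle_\Gamma$ is the number of colourings, which divides $k!$ and so is nonzero in $K$. Hence $\{1\}$ is a basis, and $\Gamma$ is good.

Suppose $\Gamma$ has rungs. A rightward rung raises $\sum_i i\,a_i$ by one, and a leftward rung lowers it by one. Since the ladder closes up, both kinds occur. So somewhere a rightward rung $x$ is immediately followed by a leftward rung $y$. Let $\Gamma'$ be obtained by exchanging their heights. This lowers the weight by $2$, so $\Gamma'$ is good. (A negative label arises only in the case $b=0$ of Section 3, where $\Gamma'$ is good by convention.)

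Let $W$ be the family of products of d.u.r. factors of all the other rungs. Below, $w$ ranges over $W$.

**Case 1: the two rungs do not join the same pair of uprights.** Then $\Gamma$ and $\Gamma'$ have the same colourings and, by (1), the same algebra $D$. If the rungs start on different uprights, then $Q$ and the d.u.r. family are also the same, and we are done.

Suppose they start on the same upright and together leave behind a set $Y$ of size $n-1$. In either order they contribute $(y-x)\prod_{t\in Y}(y-t)(t-x)$ to $Q$, so $S(\Gamma)=S(\Gamma')$. Their d.u.r. factors multiply to
$$x^ie_j(Y)\quad(i\le n,\ j<n)\ \text{ in }\Gamma,\qquad x^ie_j(Y\cup x)\quad(i<n,\ j\le n)\ \text{ in }\Gamma'.$$
By (1) and Lemma 2(i) with $a=b=n$, these two families differ by an invertible integer matrix. So $\Gamma$ is good.

In the remaining cases the rungs form the square of Section 3. The ladder $\Gamma_0$ has fewer rungs, so $W$ is a basis of $S(\Gamma_0)$. The $wv_{ij}$ are a basis of $S(\Gamma')$. We must show that the $wu_{ij}$, which lie in $P_a$, are a basis of $S(\Gamma)$.

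**Case 2: $a\ge b$.** By Lemma 1(i), the rule $f\mapsto f$ for $f\in P_a$ defines a surjection $S(\Gamma)\to S(\Gamma')$. Its kernel has basis $wx^i\beta$ with $i<a-b$. The $wu_{ij}$ that are not omitted in Lemma 2(i) map to a basis of $S(\Gamma')$. These two families together are therefore a basis of $S(\Gamma)$. Finally,
$$x^i\beta=(-1)^bu_{ib}+\sum_{j<b}(-1)^ju_{i+b-j,\,j}\qquad(i<a-b),$$
and no term of the last sum is omitted. So we may replace each $wx^i\beta$ by $wu_{ib}$, and $\Gamma$ is good.

**Case 3: $a<b$.** By Lemma 2(ii), the $wu_{ij}$ and the $wv_{0j}$ with $a\le j<b$ together form a basis of $S(\Gamma')$. Lemma 1(ii) gives a surjection $\pi:S(\Gamma')\to S(\Gamma_0)^{b-a}$, induced by taking the quotient on division by $\alpha$. Its kernel is $S(\Gamma)$, and contains the $wu_{ij}$. By (1),
$$v_{0j}=e_j(Y)=\sum_{m=0}^{j}(-x)^m e_{j-m}(B^+).$$
The quotient of this polynomial by $\alpha$ has degree $j-a$ and leading coefficient $\pm1$. By triangularity, $\pi$ maps the $wv_{0j}$ with $a\le j<b$ to a basis. The rest of our basis, namely the $wu_{ij}$, is therefore a basis of $\ker\pi=S(\Gamma)$.

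This completes the induction, and with it the proof of Marino's theorem. ∎

## 5. All vinyl graphs

Place the edges of an arbitrary vinyl graph on uprights as in Section 2. At a split with outgoing labels $p$ and $r$, the right edge travels across empty uprights by $p$ rightward rungs of label $r$. At a merge, the right edge travels left in the same way. So every vinyl graph is a ladder with the following property: *each rung of label greater than $1$ is rightward, or is leftward and leaves label $0$ behind.*

We show that such a ladder $\Gamma$ is good by induction on the number of rungs of label greater than $1$. Section 4 is the base case. Replace one rung of label $r>1$ by $r$ consecutive parallel rungs of label $1$, with variables $x_1,\dots,x_r$ from bottom to top. The resulting ladder $\widetilde\Gamma$ is good by induction.

Let $O$ now be the tensor product of the rings of symmetric polynomials of the other edges of $\Gamma$. By (1), the ring $O[x_1,\dots,x_r]$ maps onto $D(\widetilde\Gamma)$. Its symmetric part maps onto $D(\Gamma)$. Put
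$$\Delta=\prod_{i<j}(x_i-x_j),\qquad \partial f=\sum_{\sigma\in\mathfrak S_r}\sigma(f/\Delta),\qquad\delta=(r-1,\dots,1,0).$$
The operator $\partial$ is linear over symmetric polynomials. The bialternant formula [Mac, I.3] says that $\partial(x^{\lambda+\delta})=s_\lambda$.

A colouring of $\widetilde\Gamma$ is a colouring of $\Gamma$ together with an ordering of the set on the chosen rung. Its $Q$ has one extra factor $\pm\Delta$, with a fixed sign. Hence, for any $f$ and any symmetric $g$,
$$\langle fg\rangle_{\widetilde\Gamma}=\pm\langle(\partial f)\,g\rangle_\Gamma. \tag{5}$$

Inside $K[x_1,\dots,x_r]$, let $M$ be the span of the d.u.r. factors of the chosen rung. These are distinct Schur polynomials, so they are a basis of $M$. Let $\widetilde M$ be the span of the products of the factors of the $r$ new rungs. We claim that
$$M\subseteq\widetilde M\qquad\text{and}\qquad\partial\widetilde M\subseteq M. \tag{6}$$

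Suppose the rung is rightward and leaves label $p$ behind. Then $\widetilde M$ is spanned by the monomials $\prod x_i^{n_i}$ with $n_i\le p+r-i$. It contains each $s_\lambda$ with $\lambda_1\le p$, since these have degree at most $p$ in every variable. By the bialternant formula, $\partial$ sends each such monomial to $0$ or to some $\pm s_\lambda$ with $\lambda_1\le p$.

Suppose the rung is leftward. Then $M=K$, and $\widetilde M$ is spanned by the products $\prod_i e_{j_i}(x_{i+1},\dots,x_r)$. These include $1$ and have degree at most $\binom r2=\deg\Delta$. This proves (6).

As before, let $w$ range over the products of d.u.r. factors of the other rungs.

*Independence.* Suppose $\sum_w w\,m_w$ is zero in $S(\Gamma)$, with $m_w\in M$. By (5) it is zero in $S(\widetilde\Gamma)$. Since $M\subseteq\widetilde M$ and $\widetilde\Gamma$ is good, every $m_w$ is zero.

*Spanning.* Let $g$ be symmetric. Since $\widetilde\Gamma$ is good, we can write $x^\delta g=\sum_w w\,\widetilde m_w+f$, where $\widetilde m_w\in\widetilde M$ and $f$ is zero in $S(\widetilde\Gamma)$. Applying $\partial$ gives
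$$g=\sum_w w\,\partial\widetilde m_w+\partial f.$$
Here $\partial\widetilde m_w\in M$ by (6), and $\partial f$ is zero in $S(\Gamma)$ by (5).

So $\Gamma$ is good, and the Theorem is proved. ∎

**Remark.** The proofs of (2) and (5) compare the full sums $\sum_c f(c)/Q(c)$, before constant terms are taken. The same inductions therefore show that these sums are polynomials. Thus even this input to the definition need not be quoted.

## References

[BPRW] A. Beliakova, K. K. Putyra, L.-H. Robert, E. Wagner, *On the Dunfield–Gukov–Rasmussen conjecture*, arXiv:2210.00878. The proposition is numbered as cited in [M].

[CKM] S. Cautis, J. Kamnitzer, S. Morrison, *Webs and quantum skew Howe duality*, Math. Ann. 360 (2014).

[L] A. D. Lauda, *A categorification of quantum $\mathfrak{sl}(2)$*, Adv. Math. 225 (2010).

[Mac] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

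[M] L. Marino, *Computing the symmetric $\mathfrak{gl}_1$-homology*, arXiv:2309.16371.

[QR] H. Queffelec, D. E. V. Rose, *Sutured annular Khovanov–Rozansky homology*, Trans. Amer. Math. Soc. 370 (2018); arXiv:1506.08188.

[RW1] L.-H. Robert, E. Wagner, *Symmetric Khovanov–Rozansky link homologies*, J. Éc. polytech. Math. 7 (2020), 573–651.

[RW2] L.-H. Robert, E. Wagner, *A quantum categorification of the Alexander polynomial*, Geom. Topol. 26 (2022); arXiv:1902.05648.
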